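\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mn}{\mathfrak{M}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\TBM}{\mathsf{TBM}}
\newcommand{\sTBM}{\mathsf{sTBM}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{The timelike Brunn-Minkowski inequality does not characterize timelike Ricci curvature on non-branching synthetic Lorentzian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
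We construct a globally hyperbolic, timelike non-branching synthetic spacetime, homeomorphic to $\R^8$ and with $\ell_+$ continuous, which satisfies the timelike Brunn-Minkowski inequality $\TBM(0,N)$ for a finite $N$, but satisfies no timelike curvature-dimension condition $\TCD_q(K,N')$ or $\TCD^e_q(K,N')$. Thus the equivalence between the two conditions, which holds on smooth spacetimes, is false in the non-branching synthetic setting, and the strong Brunn-Minkowski inequality cannot be replaced there by the ordinary one.
\end{abstract}

\section{Introduction}

This paper asks whether volumes of midpoint sets determine timelike Ricci lower bounds. McCann \cite{McCann} and Mondino--Suhr \cite{MS} expressed such bounds through convexity of entropy along optimal transports. Cavalletti--Mondino \cite{CM} and Braun \cite{Braun} turned this into the conditions $\TCD^e_q$ and $\TCD_q$ on synthetic spaces, and derived timelike Brunn-Minkowski inequalities from them. Braun--Ohta \cite{BO} treated Finsler spacetimes. A converse would define synthetic Ricci bounds with no reference to optimal transport.

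In positive signature, Magnabosco, Portinale and Rossi proved the converse on weighted Riemannian manifolds, and asked whether it holds on all essentially non-branching spaces \cite{MPRI}. On those spaces they proved it for a {\it strong} Brunn-Minkowski inequality, in which only the midpoints used by the optimal transport are counted \cite{MPRII}. Farooqui established both Lorentzian counterparts. The ordinary inequality $\TBM$ characterizes Ricci lower bounds on weighted globally hyperbolic spacetimes \cite{FI}, and the strong inequality $\sTBM$ characterizes $\TCD$ on timelike essentially non-branching synthetic spacetimes \cite{FII}. This leaves open whether $\TBM$ suffices in the synthetic setting. We show that it does not, even if the curvature and dimension parameters are allowed to change. The result is proved as Theorems \ref{thm:TBM} and \ref{thm:noTCD}.\\

\noindent{\bf Theorem}: {\it There are $N<\infty$ and a globally hyperbolic, timelike non-branching measured synthetic spacetime $X$, with $\ell_+$ continuous, such that $X\in\TBM(0,N)$, while $X\notin\TCD_q(K,N')$ and $X\notin\TCD^e_q(K,N')$ for all $0<q<1$, $K\in\R$ and $N'>1$.}\\

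The space satisfies the standing hypotheses of \cite{FII}, so by that paper it also violates every strong timelike Brunn-Minkowski inequality. It is a Finsler $pp$-wave, obtained by Eisenhart's lift \cite{Eisenhart} from a strictly convex $C^1$ Hamiltonian. The Hamiltonian is far from the Tonelli class, for which Ricci curvature and Brunn-Minkowski inequalities are studied in \cite{Assouline}. Our argument uses that velocities between totally timelike sets are bounded, and we do not settle the metric question of \cite{MPRI}.

The mechanism is as follows. Curvature is worst on a Cantor set of velocities of positive measure. In the gaps of that set, a tiny change of one velocity component pushes the geodesic sideways. An optimal transport can avoid the gaps entirely. The midpoint set, however, counts all pairs of points, and the pairs whose velocity lies in a gap enlarge it. We arrange that this happens for sets of every size and shape.

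In section 2 we reduce midpoints to a problem in $\R^3$, recall what optimal transport gives for it, and describe the building blocks. In section 3 we prove an improved Brunn-Minkowski inequality by induction on the generation of the gaps. At each stage the sideways push is first postulated, as a multivalued term, and is then realized by the next generation. Finally we build the spacetime.

\section{Preliminaries}

\subsection{Synthetic Spacetimes and Curvature Conditions}

We use the terminology of \cite{FII}. A {\it synthetic spacetime} is a Polish space with an upper semicontinuous $\ell:X^2\to\{-\infty\}\cup[0,\infty)$ such that $\ell(x,x)\ge0$, the reverse triangle inequality holds, and points with $\ell\geq0$ are joined by geodesics. It is {\it globally hyperbolic} if causal emeralds of compact sets are compact. It is {\it timelike non-branching} if a timelike geodesic is determined by its restriction to any non-degenerate subinterval. A {\it measured} spacetime carries a Radon measure $\m$ of full support. For $\lambda\in(0,1)$ put
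\[\Mn_N(a,b)=\big((1-\lambda)a^{1/N}+\lambda b^{1/N}\big)^N,\qquad \Mn_\infty(a,b)=a^{1-\lambda}b^\lambda,\qquad\omega=\lambda(1-\lambda).\]

\begin{defn}[Curvature conditions]
We say $X\in\TBM(0,N)$ if $\m(G_\lambda(A,B))\ge\Mn_N(\m(A),\m(B))$ for all $\lambda$ and all non-empty compact $A,B$ with $\ell>0$ on $A\times B$. Here $G_\lambda(A,B)$ is the set of $\lambda$-points of geodesics from $A$ to $B$.

The condition $\TCD_q(K,N)$ concerns compactly supported measures $\rho_0\m,\rho_1\m$ admitting a timelike coupling which maximizes $\int\ell^q$. It requires an optimal plan $\eta$ on timelike geodesics whose marginals $\rho_\lambda\m$ obey, for all $N'>N$,
\[\int\rho_\lambda^{1-1/N'}d\m\ge\int\Big(\tau^{(1-\lambda)}_{K,N'}(\ell)\rho_0(\gamma_0)^{-1/N'}+\tau^{(\lambda)}_{K,N'}(\ell)\rho_1(\gamma_1)^{-1/N'}\Big)d\eta(\gamma).\]
The condition $\TCD_q^e(K,N)$ instead requires $U_\lambda\ge\sigma_{K/N}^{(1-\lambda)}(\|\ell\|_{L^2(\eta)})U_0+\sigma_{K/N}^{(\lambda)}(\|\ell\|_{L^2(\eta)})U_1$, where $U_\lambda=\exp(-\frac1N\int\rho_\lambda\log\rho_\lambda\,d\m)$. The only property of the distortion coefficients $\tau^{(\lambda)},\sigma^{(\lambda)}$ that we use is that they tend to $\lambda$ as their argument tends to $0$.
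\end{defn}

We write $|A|$ for Lebesgue measure. The following lemma is standard.

\begin{lemma}[From sets to functions]\label{lem:lift}
Let $N,N'\ge1$ be both finite or both infinite. Suppose a closed relation assigns midpoints $z\in\R^n$ to pairs $(x,y)$, and the midpoint sets satisfy $|M(A,B)|\ge c\,\Mn_N(|A|,|B|)$ for all compact $A,B$ of positive measure in a given cube. Let $f,g\geq0$ be supported in that cube, with positive integrals. If $k(z)\ge\Mn_{N'}(f(x),g(y))$ whenever $z$ is a midpoint of $(x,y)$ and $f(x)g(y)>0$, then $\int k\ge c\,\Mn_{N+N'}(\int f,\int g)$.
\end{lemma}
\begin{proof}
Apply the hypothesis to compact subsets of superlevel sets. By H\"older's inequality, the function $r\mapsto N'r^{N'-1}|\{f^{1/N'}>r\}|$ and its analogues for $g,k$ satisfy the hypothesis of the one-dimensional Borell-Brascamp-Lieb inequality \cite{Gardner} for the mean $\Mn_{N+N'-1}$. In the infinite case use $r\mapsto e^r|\{f>e^r\}|$ and the Pr\'ekopa-Leindler inequality.
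\end{proof}

\subsection{Midpoints for Accelerated Motion}

Our geodesics will project to curves $x_0+tw+\frac12t^2\xi(w)$ in $\R^3$, where $|t|<t_0$. The constant $t_0$ is small and universal. So are $c$ and $1/C$, unless we say otherwise.

\begin{defn}[Fields and midpoints]
A {\it field} is a closed set of pairs $(w,\xi)\in\R^3\times\R^3$ with $|\xi|\le C+2|w|$, for instance the graph of a map $\xi(w)$. Let $|\alpha|,|\beta|\le t_0$ and $\lambda\in(0,1)$. Put $h=|\alpha-\beta|$ and $\gamma=\lambda\alpha+(1-\lambda)\beta$. We call $z$ a {\it midpoint} of $(x,y)$ with {\it label} $w$ if, for some $(w,\xi)$ in the field,
\begin{equation}\label{eq:mid}
z-x=\lambda(w+\alpha\xi),\qquad y-z=(1-\lambda)(w+\beta\xi).
\end{equation}
Equivalently, $y-x=w+\gamma\xi$ and $z=(1-\lambda)x+\lambda y+\omega(\alpha-\beta)\xi$. For compact $A,B$ of positive measure, let $M=M(A,B)$ be the set of midpoints and let $V=|A|^{1-\lambda}|B|^\lambda$. We consider the inequality
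\[\BM[\kappa]:\qquad |M|\ge e^{-\kappa\omega h^2/2}\,V.\]
\end{defn}

The substitution $(x,y,\alpha,\beta,\lambda)\to(-y,-x,\beta,\alpha,1-\lambda)$ lets us assume $\lambda\le\frac12$. If fields converge locally uniformly, their midpoint sets eventually lie in any neighbourhood of the limiting compact set $M$. Hence lower bounds for $|M|$ pass to the limit. For a smooth map $\xi$, the partial derivatives of $z$ in $x$ and in $y$ are
\[P=(1-\lambda)(I+\beta D\xi)(I+\gamma D\xi)^{-1},\qquad Q=\lambda(I+\alpha D\xi)(I+\gamma D\xi)^{-1}.\]

\begin{defn}[Admissibility]
A smooth map $\xi$ is {\it admissible} if there is a matrix $a=\operatorname{diag}(a_i(w_i))$, smooth and bounded between positive constants, such that $\sigma=a^{1/2}(D\xi)a^{-1/2}$ is symmetric with eigenvalues in $[0,2]$. We put $D(w)=\operatorname{tr}\sigma^2$.
\end{defn}

In the variables $p_i=\int_0^{w_i}a_i$, admissibility says that $w=\nabla H(p)$ and $\xi=\nabla\psi(p)$, with $0\le D^2\psi\le2D^2H$. Let $L_1,L_2$ be the Legendre transforms of $\lambda(H+\alpha\psi)$ and $(1-\lambda)(H+\beta\psi)$. The midpoint of $(x,y)$ minimizes $L_1(z-x)+L_2(y-z)$, and the minimum is a strictly convex function of $y-x$. We now run the usual transport proof of the Brunn-Minkowski inequality for this cost, as in \cite{CMS,Villani}.

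Take the optimal coupling of the uniform measures on $A$ and $B$. It is induced by a map in either direction \cite{GM}. Let $Z_0\subset M$ be the compact set of midpoints of pairs in its support. With Kantorovich potentials $u,u'$, put
\[\varphi^-(z)=\min_{x\in A}\big(u(x)+L_1(z-x)\big),\qquad\varphi^+(z)=\max_{y\in B}\big(u'(y)-L_2(y-z)\big).\]
Then $\varphi^+\le\varphi^-$, with a common value $\varphi$ on $Z_0$. If $z\in Z_0$ comes from $(x,y)$, then for all $\delta\in\R^3$,
\begin{equation}\label{eq:sand}
L_2(y-z)-L_2(y-z-\delta)\le\varphi^\pm(z+\delta)-\varphi(z)\le L_1(z-x+\delta)-L_1(z-x).
\end{equation}
Both outer terms have gradient $p=p(z)$ at $\delta=0$. Their difference $\Delta_z(\delta)$ is convex and at most $C\|a\|_\infty|\delta|^2/\omega$. If also $z'=z+\delta\in Z_0$, then comparing $\varphi^\pm$ at $z'+\delta'$ gives
\begin{equation}\label{eq:short}
(p(z')-p(z))\cdot\delta'\le\Delta_z(\delta)+\Delta_z(\delta+\delta')+\Delta_{z'}(\delta').
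\end{equation}
So $p,w,x,y$ are Lipschitz functions on $Z_0$, and the law of the midpoint has a density $\varrho$. Put $Z=\{\varrho>0\}\subset Z_0$. Since $p=\nabla\varphi^-$ on $Z_0$ and $\varphi^-$ is semiconcave, $\Sigma=a^{1/2}(D_zw)a^{-1/2}$ is symmetric almost everywhere on $Z$. Note that $\Sigma_{ii}=\partial_iw_i$.

\begin{lemma}[Jacobian inequalities]\label{lem:jac}
Almost everywhere on $Z$:
\begin{enumerate}
\item $\varrho^{-1/3}\ge(|A|\det P)^{1/3}+(|B|\det Q)^{1/3}$;
\item $-\log(\varrho V)\ge-(1+Ct_0)D(w)\,\omega h^2/2$;
\item if $\lambda\le\frac12$, then $|\Sigma|\le C/\lambda$ and $-\log(\varrho V)\ge c\lambda\min\{|\Sigma|,|\Sigma|^2\}-C\lambda h^2$, and $|\log(|B|/|A|)|\le C|\Sigma|$ wherever $|\Sigma|\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B_1=\lambda(I+\alpha\sigma)$ and $B_2=(1-\lambda)(I+\beta\sigma)$. By \eqref{eq:sand}, $-B_2^{-1}\le\Sigma\le B_1^{-1}$. The area formula gives $\det(I-B_1\Sigma)=\varrho|A|$ and $\det(I+B_2\Sigma)=\varrho|B|$. Minkowski's determinant inequality for $B_1^{-1}-\Sigma$ and $B_2^{-1}+\Sigma$ gives (1). Item (2) follows from the arithmetic-geometric mean inequality, because each eigenvalue $m$ of $\sigma$ satisfies
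\[(1-\lambda)\log(1+\beta m)+\lambda\log(1+\alpha m)-\log(1+\gamma m)\ge-(1+Ct_0)m^2\omega h^2/2.\]
For (3), let $r_k$ be the eigenvalues of $B_2\Sigma$. Using $-\log\det(I-B_1\Sigma)\ge\operatorname{tr}B_1\Sigma$, we get
\[-\log(\varrho V)\ge\omega(\alpha-\beta)\operatorname{tr}(\sigma\Sigma)+\lambda\sum_k\big(r_k-\log(1+r_k)\big).\]
Here $\max|r_k|$ is comparable to $|\Sigma|$, and the first term is absorbed by Young's inequality. The remaining claims follow from the bounds on $\Sigma$ and the two determinant identities.
\end{proof}

\begin{corollary}\label{cor:base}
For admissible maps and their $C^1_{loc}$ limits,
\begin{equation}\label{eq:local}
|M|^{1/3}\ge\inf\big\{(|A|\det P)^{1/3}+(|B|\det Q)^{1/3}\big\},
\end{equation}
the infimum being over labels of pairs in $A\times B$. A uniform limit of admissible maps with $D\le3$ satisfies $\BM[3+Ct_0]$. Moreover, for each $\epsilon>0$ there is $N_0=N_0(\epsilon)$ such that, for such a limit, $\BM[\kappa]$ with $\kappa\ge0$ implies
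\begin{equation}\label{eq:dim}
|M|\ge e^{-(\kappa+\epsilon)\omega h^2/2}\,\Mn_{N_0}(|A|,|B|).
\end{equation}
\end{corollary}
\begin{proof}
The first two claims follow from Lemma \ref{lem:jac} and $\int\varrho=1$. For $\mu\in[0,1]$, let $\KL(\mu)$ be the entropy of $(\mu,1-\mu)$ relative to $(\lambda,1-\lambda)$, and let $l(\mu)=(1-\mu)\log|A|+\mu\log|B|$. Then $\log\Mn_N(|A|,|B|)=\max_\mu(l(\mu)-N\KL(\mu))$. The arithmetic-geometric mean inequality with weights $1-\mu,\mu$ in \eqref{eq:local} gives
\[\log|M|\ge l(\mu)-3\KL(\mu)-C\omega h^2-Ch|\mu-\lambda|,\]
and this passes to uniform limits. If $|\mu-\lambda|\ge\epsilon'\omega h$, then $\KL(\mu)\ge c\epsilon'h|\mu-\lambda|$, so the last three terms are at least $-N_0\KL(\mu)$ for large $N_0$. Otherwise take a convex combination of $\BM[\kappa]$ with the displayed inequality at $\lambda\pm\omega h$, the latter having weight at most $\epsilon'$. This gives $\log|M|\ge l(\mu)-(\kappa+C\epsilon')\omega h^2/2$.
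\end{proof}

\subsection{Gaps and the Fields They Generate}\label{sec:gaps}

Coordinates and basis vectors $e_i$ are indexed modulo $3$.

\paragraph{Gaps.} On each coordinate axis, the {\it gaps of level $0$} are the rays $|s|\ge\frac12$. Their {\it collars} are the rays $|s|>\frac14$, and their {\it doubled collars} are the rays $|s|>\frac18$.

The gaps of level $j\ge1$ lie on the $j$-th axis and depend on a large integer $n=n_j$. For $k=1,\dots,n$ in turn, put $d_k=n^{-10k}$, and take the closed intervals of length $d_kn^{-2}$ centred on $d_k\mathbb Z$ which miss all gaps already placed on this axis. We call these the $k$-th {\it grid}. The collar and the doubled collar of such a gap are the concentric open intervals three and six times as long. We take $n_j\geq j$ so large that the following hold.
\begin{itemize}
\item The doubled collars of level $j$ have total length at most $20^{-j}$.
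\item Every point of the axis outside the collars of lower level is closer to a gap of level $j$ than to any gap of lower level.
\end{itemize}

\paragraph{Profiles.} Identify a gap of level $j\ge1$ with $[0,1]$, and call $[0.2,0.8]$ its {\it core}. Fix once and for all smooth functions on it, with values in $[-1,1]$, as follows.
\begin{itemize}
\item A {\it stiffness} $\mathsf s$ is positive exactly on $(0,1)$, vanishes elsewhere, and equals $1$ on $[0.1,0.9]$.
\item A {\it cutoff} equals $0$ on the core and $1$ outside $[0.1,0.9]$.
\item Two {\it patterns} $\chi_1,\chi_2$ have disjoint supports in the core. For $\nu=1,2$, the pattern $\chi_\nu$ increases affinely from $-1$ to $1$ on an interval $I_\nu$. Both vanish on a third interval $I_0$ in the core. We call $I_0,I_1,I_2$ the {\it zones}.
\end{itemize}
For level $0$ there are no patterns. The stiffness is positive for $|s|>\frac12$ and equals $1$ for $|s|\ge0.6$. The cutoff is $1$ for $|s|\le0.6$ and $0$ on the core $|s|\ge0.7$.

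Let $j\geq1$ and $\nu\in\{1,2\}$. We define
\[g_{j\nu}(w)=\chi_{j\nu}(w_j)\,\mathsf c_{j\nu}(w_{j-\nu}).\]
Here $\chi_{j\nu}$ is the sum of the patterns $\chi_\nu$ of all gaps of level $j$, and $\mathsf c_{j\nu}$ is the product of the cutoffs of all gaps of level $<j$ on the axis $j-\nu$.

On the axis $j+\nu$, let $\operatorname{dist}$ be the distance to the gaps of level $<j$, and let $\delta$ be its minimum outside their collars. Choose a smooth $\eta_{j\nu}\ge0$, depending only on those gaps and compactly supported away from them, with
\[|\eta_{j\nu}'|\le\tfrac1{100},\qquad\eta_{j\nu}\ge\tfrac1{400}\operatorname{dist}\quad\text{where }\operatorname{dist}\ge\delta/2 .\]

Finally, let $\zeta_i^J(0)=0$ and $(\zeta_i^J)'=\frac12+\frac12\prod(1-\mathsf b)$. The product is over the gaps of level $\le J$ on the $i$-th axis, and each smooth $\mathsf b\in[0,1]$ equals $1$ on the collar and $0$ off the doubled collar. We write $\zeta^J(w)=\sum\zeta^J_i(w_i)e_i$.

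\paragraph{The fields.} We will choose strengths $1=k_0>k_1>\dots>0$. For small $\eps=(\eps_1,\eps_2,\eps_3)\ge0$, put $a_i=\eps_i+\sum k_{\mathrm{level}}\,\mathsf s$, summed over the gaps of level $\le J$ on the $i$-th axis. Put $\theta_{j\nu}(s)=\int_{-1}^s\eta_{j\nu}a_{j+\nu}$, and define
\begin{equation}\label{eq:xi}
\xi^{J,\eps}=\zeta^J+\sum_{j\le J,\ \nu}\Big(\eta_{j\nu}(w_{j+\nu})\,g_{j\nu}\,e_{j+\nu}+\theta_{j\nu}(w_{j+\nu})\sum_{r\ne j+\nu}\frac{\partial_rg_{j\nu}}{a_r}\,e_r\Big),\qquad\xi^J=\xi^{J,0}.
\end{equation}
We call the two kinds of summand {\it pushes} and {\it corrections}. On the support of $\partial_rg_{j\nu}$, the function $a_r$ is locally constant and at least $k_j$. Hence $\xi^J$ is smooth and $\xi^{J,\eps}\to\xi^J$ in $C^1$. In $\xi^J$ the corrections of level $J$ vanish.

At each $w$ at most one push is non-zero, since a push of level $j$ lives over the cores of level $j$, where all later pushes vanish. Also, $\sum_ia_i\xi_i^{J,\eps}dw_i$ is the differential of
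\begin{equation}\label{eq:psi}
\psi=\sum_i\int_0^{w_i}\zeta^J_ia_i+\sum_{j,\nu}\theta_{j\nu}g_{j\nu}.
\end{equation}
So $\sigma$ is symmetric when all $\eps_i>0$.

Level $j$ contributes to $\sigma$ one diagonal entry $\eta_{j\nu}'g_{j\nu}$ for each $\nu$. Its other entries have the form $\sqrt{a_{j+\nu}/a_r}\,\eta_{j\nu}\partial_rg_{j\nu}$ or $\theta_{j\nu}\partial_r\partial_{r'}g_{j\nu}/\sqrt{a_ra_{r'}}$. On $\spt\eta_{j\nu}$ we have $a_{j+\nu}\le k_{j+1}+|\eps|$. We always take $k_{j+1}$, and then $\eps$, so small that these other entries, and the corrections of level $j$, have total norm at most $2^{-j}/100$. The eigenvalues of $\sigma$ are then within $\frac1{50}$ of the numbers $(\zeta_i^J)'$.

Let $\Omega_J$ be the open set of labels with no coordinate in a gap of level $\le J$. There $\xi^{J,\eps}=\zeta^J$. Call a label {\it critical} if no coordinate lies in a collar of level $\le J$. We have shown that $\xi^{J,\eps}$ is admissible when all $\eps_i>0$, and that
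\begin{equation}\label{eq:D}
D\le3\text{ everywhere},\qquad D\le2.5\text{ at non-critical labels}.
\end{equation}

\begin{defn}[Fields with a postulated push]
Let $b=J+2$ and $\eta=\eta_{J+1,1}$. Choose a compact product set $\mathcal K_J\subset\Omega_J$ which is a neighbourhood of the critical labels, and whose $b$-th factor contains $\spt\eta$. The field $\Xi_J$ consists of the graph of $\xi^J$ together with the pairs
\[\big(w,\ \zeta^J(w)+u\,\eta(w_b)e_b\big),\qquad w\in\mathcal K_J,\quad|u|\le1.\]
\end{defn}

Note that $\eta$ depends only on the levels $<J$, because $b\equiv J-1$.

\section{Main Results}

Let $c_1>0$ be the universal constant of Lemma \ref{lem:seg} below. We take $t_0$ much smaller than $c_1$, and put
\[\kappa_J=3-c_1\big(\tfrac12+2^{-J}\big),\qquad R_J=5+2^{-J}.\]
A {\it counterexample} for $\Xi_J$ is a choice of $\alpha,\beta$, $\lambda\le\frac12$ and $A,B\subset[-R_J,R_J]^3$ violating $\BM[\kappa_J]$. It has $h>0$, by the classical Brunn-Minkowski inequality. We say $\Xi_J$ is {\it good} at $\lambda$ if there is no counterexample with this $\lambda$.

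\subsection{Counterexamples Contain Long Segments}

Fix $J\ge1$ and $b=J+2$. For a critical label $w$, let $\rho(w)$ be the distance from $w_b$ to the gaps of level $\le J$. Its minimum $\delta_b>0$ depends only on the levels $<J$.

\begin{lemma}[Segments]\label{lem:seg}
There is a universal $c_1>0$ with the following property. Consider a counterexample for $\Xi_J$, and $\Lambda\ge1$ with $\Lambda h\le c_1$. Then $|\log(|B|/|A|)|\le Ch$, and there is a compact set $Z_*$ with $|Z_*|\ge V/2$ such that:
\begin{enumerate}
\item each $z\in Z_*$ is the $\xi^J$-midpoint of some $(x,y)\in A\times B$ with a critical label $w$;
\item with $\rho=\rho(w)$, the segments $x+[-\Lambda\rho,\Lambda\rho]e_b$ and $y+[-\Lambda\rho,\Lambda\rho]e_b$ lie in $A$ and $B$ respectively, apart from sets of length at most $\rho/100$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the optimal transport for $\xi^{J,\eps}$, with $\eps_b=\epsilon^3$ and $\eps_r=\epsilon$ for $r\neq b$. Let $M$ be the midpoint set for $\Xi_J$, and $M_\epsilon=M\cup Z_0$. For small $\epsilon$ we still have $|M_\epsilon|<e^{-(3-c_1)\omega h^2/2}V$.

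\paragraph{Step 1: Near equality.} Since $\int_Z\varrho V=V$,
\[|M_\epsilon\setminus Z|+\int_Z(1-\varrho V)\le-\big(1-e^{-(3-c_1)\omega h^2/2}\big)V.\]
By Lemma \ref{lem:jac}(2) and \eqref{eq:D}, we have $(1-Ch^2)V\le|Z|\le V$ and $|M_\epsilon\setminus Z|\le C\lambda h^2V$. Moreover the points of $Z$ with non-critical label have measure at most $C(c_1+t_0)V$. Lemma \ref{lem:jac}(3) gives $\int_Z\min\{|\Sigma|,|\Sigma|^2\}\le Ch^2V$. Hence $\int_Z|\Sigma|\le ChV$, which also bounds $|\log(|B|/|A|)|$. Thus
\[g=|\Sigma|1_Z+(\lambda h)^{-1}1_{M_\epsilon\setminus Z}\qquad\text{satisfies}\qquad\int g\le ChV.\]
Let $c_2$ be a small universal constant, and take $c_1\ll c_2$. Apply the one-dimensional maximal inequality on lines parallel to $e_b$. It gives a subset of $Z$, of measure at least $V/2$, whose points $z_*$ have a critical label $w_*$ and satisfy
\begin{equation}\label{eq:max}
\int_{-(\Lambda+1)\rho}^{(\Lambda+1)\rho}g(z_*+te_b)\,dt\le2c_2\rho,\qquad\rho=\rho(w_*).
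\end{equation}
We may assume that $\partial_bw_b=\Sigma_{bb}$ almost everywhere in $Z$ on the line through $z_*$.

\paragraph{Step 2: Two local facts.} Let $z\in Z_0$ come from $(x,y)$. Suppose its label satisfies $|w_b-w_{*b}|\le\rho/4$, and its other components are so close to those of $w_*$ that they lie in the factors of $\mathcal K_J$. Put $\tau=c_3\lambda h\rho$, with $c_3$ small and universal. We claim:
\begin{itemize}
\item[(a)] $z+[-\tau,\tau]e_b\subset M$;
\item[(b)] if $z'=z+te_b\in Z_0$ and $|t|\le\tau$, then $|w_b'-w_b|\le C|t|/\lambda$, and $|w'_r-w_r|\le C\sqrt\epsilon\,|t|/\lambda$ for $r\ne b$.
\end{itemize}

For (a), keep $(x,y)$ fixed and vary $u$ in the postulated push. Only the $b$-th components change, and $\xi_b$ sweeps an interval of radius at least $\eta(w_b)/2\ge c\rho$.

For (b), note that near $w$ the field is a product and $a_b=\epsilon^3$. So $\Delta_z(2te_b)\le C\epsilon^3t^2/\lambda$. By convexity of $\Delta_z$, the right side of \eqref{eq:short} is at most $C(\epsilon^3t^2+|\delta'|^2)/\lambda$. Therefore $|p'-p|\le C\epsilon^{3/2}|t|/\lambda$. This bounds $w_r'-w_r$, since $a_r\ge\epsilon$.

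For the $b$-th component suppose $t>0$; the other sign is symmetric. Put $v=z'-x(z')$. By \eqref{eq:sand} at $z'$ and then at $z$,
\[t\,\partial_bL_1(v-te_b)\le L_1(v)-L_1(v-te_b)\le\varphi(z')-\varphi(z)\le p_bt+C\epsilon^3t^2/\lambda.\]
Since $a_b\ge\epsilon^3$, the label with momentum $\nabla L_1(v-te_b)$ has $b$-th component at most $w_b+Ct/\lambda$. That component differs from $w_b'$ by at most $Ct/\lambda$, because the diagonal entries of $(I+\alpha D\xi)^{-1}$ equal those of $(I+\alpha\sigma)^{-1}$. The same argument with $L_2$ gives the lower bound.

\paragraph{Step 3: Following the line.} Move from $z_*$ in the direction $\pm e_b$, for a distance $\Lambda\rho$. Suppose the hypothesis of Step 2 has held so far. A component of the complement of $Z_0$ longer than $\tau$ would, by (a), contribute $c_3\rho$ to \eqref{eq:max}. This is impossible for $c_2\ll c_3$. So these components are short and lie in $M$, and (b) applies across them.

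It follows that the points outside $Z$ have length at most $2c_2\lambda h\rho$, and that $w_b$ has variation at most $Cc_2\rho$. The variation of the other components tends to $0$ with $\epsilon$. Hence the hypothesis of Step 2 persists along the whole segment. By \eqref{eq:mid}, the points $x(z)\in A$ and $y(z)\in B$ stay within $o(1)$ of two lines parallel to $e_b$. Their $b$-th coordinates cover the intervals in (2), up to length $Cc_2\rho\le\rho/100$.

Let $Z_*$ be the set of limit points of such $z_*$ as $\epsilon\to0$. Measure is upper semicontinuous along Hausdorff limits of compact sets, so $Z_*$ has the stated properties.
\end{proof}

Taking $\Lambda=20/\delta_b$ produces segments that do not fit in the cube. So every counterexample satisfies
\begin{equation}\label{eq:h}
h>h_*:=c_1\delta_b/20 .
\end{equation}
For $J=1$ we have $\delta_b=\frac14$. As $h\le2t_0\ll c_1$, the field $\Xi_1$ is good at every $\lambda$.

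\subsection{Counterexamples Have Definite Volume}

\begin{lemma}[Volume bound]\label{lem:vol}
Let $J\ge2$. There are $\theta,k_*>0$, depending only on the levels $<J$, such that if $k_J\le k_*$, then every counterexample for $\Xi_J$ has $|A|,|B|\ge\theta$.
\end{lemma}
\begin{proof}
In this proof constants may depend on the levels $<J$, but not on level $J$. By \eqref{eq:h} we have $h\ge c$.

\paragraph{Step 1: Reaching a gap of level $J-1$.} Apply Lemma \ref{lem:seg} with $\Lambda=10$. Take $z\in Z_*$, with its data $x,y,w,\rho$. The gap nearest to $w_b$ has level $J-1$. It lies within $2\rho$ of $w_b$, because $w_b$ is outside its collar.

Let $s$ belong to a zone $I_\nu$ of this gap. There is a label $w(s)$ with $b$-th component $s$, whose displacement $w(s)+\gamma\xi^J(w(s))$ agrees with $y-x$ in the other two coordinates. Indeed, all pushes of level $J$ vanish over the core. So near these labels, for $\nu=1,2$,
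\[\xi^J=\zeta^J+\chi_\nu(s)\,\eta_{J-1,\nu}(w_{b+\nu})\,e_{b+\nu}+(\text{a correction parallel to }e_b).\]
The correction is $O(k_J)$ in $C^1$, and on $I_0$ only $\zeta^J$ remains. Only the component $w_{b+\nu}$ has to be adjusted. It moves by less than a tenth of its distance to the gaps of level $<J-1$, so $\eta_{J-1,\nu}\ge c$ there. For $\nu=1,2$ we obtain
\begin{equation}\label{eq:sweep}
c\le\frac d{ds}\,\xi^J_{b+\nu}(w(s))\le C,\qquad\frac d{ds}\,\xi^J_{b-\nu}(w(s))=0 .
\end{equation}

Let $z'\in z+[-\rho,\rho]e_b$. On the lines $x+\R e_b$ and $y+\R e_b$ there is a unique pair with label $w(s)$ whose midpoint has $b$-th coordinate $z_b'$. Call $s$ {\it valid} for $z'$ if this pair is in $A\times B$. For small $k_J$, the pair lies within $5\rho$ of $(x,y)$ in each entry. So each $s$ is valid for all $z'$ outside a set of length $\rho/50$.

By Fubini's theorem, at least half of the points $z'$ have the following two properties. First, $z'$ is itself the midpoint, with label $w$, of a pair in $A\times B$ on these lines. Second, valid $s$ fill at least half of the middle half of each zone. Let $Z_1\subset M$ be the compact set of all points that have these properties for some critical label and pair of lines. Every line parallel to $e_b$ which meets $Z_*$ carries length at least $\delta_b$ of $Z_1$. Hence $|Z_1|\ge cV$.

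Let $\lambda_0$ be a small constant, to be fixed in Step 3.

\paragraph{Step 2: The case $\lambda\ge\lambda_0$.} Let $z\in Z_1$. By \eqref{eq:sweep}, valid $s\in I_\nu$ give a subset of $M\cap(z+\R e_{b+\nu})$ of length at least $c\lambda_0$, for $\nu=1,2$. The postulated push does the same on $z+\R e_b$. So the three coordinate projections of $Z_1$ have area at most $C|M|/\lambda_0\le CV/\lambda_0$. The Loomis-Whitney inequality \cite{LW} gives $cV^2\le(V/\lambda_0)^3$. Thus $V\ge c\lambda_0^3$.

\paragraph{Step 3: The case $\lambda<\lambda_0$.} Write the $\xi^J$-midpoint of $(x,y)$ as $S_y(x)=x+\lambda U(y-x)$. Each $S_y$ is a diffeomorphism of $\R^3$ with Jacobian $\det P\in[1-C\lambda,1]$. For $y\in B$ we have $S_yA\subset M$, while $|M|\le(1+C\lambda)|A|$. Hence
\begin{equation}\label{eq:inv}
|M\setminus S_yA|\le C\lambda V,\qquad|S_y^{-1}S_{y'}A\setminus A|\le C\lambda V\qquad(y,y'\in B).
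\end{equation}

Choose a cube $\mathcal Q$ of small side $r$ with $|Z_1\cap\mathcal Q|\ge cr^3V$, and a point $z\in Z_1\cap\mathcal Q$. If $\lambda_0\ll r^3$, then \eqref{eq:inv} gives $|A\cap2\mathcal Q|\ge cr^3V$. The valid $s$ for $z$ in the middle halves of the three zones give sets $\Gamma_0,\Gamma_1,\Gamma_2\subset B$. These lie on one line parallel to $e_b$, and each has length at least $c$.

Fix $r$ so small that, for $x\in4\mathcal Q$ and $y$ in the convex hull of $\Gamma_\nu$, the description in Step 1 applies to the label of $(x,y)$, with $w_b\in I_\nu$. There $U$ is $C$-Lipschitz. If $k_J$ is small, then \eqref{eq:sweep} gives
\begin{equation}\label{eq:cone}
\partial_bU\in[\tfrac12,2]\,e_b\quad(\nu=0),\qquad\partial_bU\in[\tfrac12,2]\,e_b+(\alpha-\beta)[c,C]\,e_{b+\nu}\quad(\nu=1,2).
\end{equation}

Fix $\bar y_\nu\in\Gamma_\nu$. For $y_\nu\in\Gamma_\nu$ put $T_\nu=S_{\bar y_\nu}^{-1}S_{y_\nu}$. Let $\epsilon\ll r^3$, take $\lambda_0\le\epsilon$, and put $k=\lceil\epsilon/\lambda\rceil$. Define
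\[E_x(y_0,y_1,y_2)=T_2^kT_1^kT_0^kx,\qquad x\in2\mathcal Q.\]
These orbits stay in $3\mathcal Q$. Each $T_\nu$ has Jacobian $1+O(\lambda)$. So by \eqref{eq:inv}, the points of $A$ whose orbit leaves $A$ have measure at most $C\epsilon V\le\frac12|A\cap2\mathcal Q|$. By Fubini's theorem there is an $x$ such that $E_x(\mathbf y)\in A$ for at least half of all $\mathbf y\in\Gamma_0\times\Gamma_1\times\Gamma_2$.

Changing $x$ to $x'$ and $y_\nu$ to $y_\nu'$ changes $T_\nu x$ by
\[(x'-x)+\lambda\big(U(y'_\nu-x)-U(y_\nu-x)\big)+O\big(\lambda|x'-x|+\lambda^2|y'_\nu-y_\nu|\big).\]
Summing over the $3k$ steps gives
\[E_x(\mathbf y')-E_x(\mathbf y)=k\lambda\Big(\sum_\nu(y'_\nu-y_\nu)_b\,u_\nu+O(\epsilon)|\mathbf y'-\mathbf y|\Big),\]
with $u_\nu$ in the convex sets \eqref{eq:cone}. Such vectors are uniformly linearly independent. So for small $\epsilon$ we have $|E_x(\mathbf y')-E_x(\mathbf y)|\ge c\epsilon|\mathbf y'-\mathbf y|$. Therefore $|A|\ge c\epsilon^3$.

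In both cases the lemma follows, since $|A|$ and $|B|$ are comparable.
\end{proof}

\subsection{Fine Gaps Realize the Postulated Push}

Fix the levels $\le J$, and let $n=n_{J+1}\to\infty$. We take $k_{J+1}$ below all the thresholds above and tending to $0$. Write $i=J+1$, $b=J+2$, $\xi_n=\xi^{J+1}$ and $\zeta_n=\zeta_i^{J+1}$.

The map $\xi_n-\xi^J$ is bounded. It tends to $0$ in $C^1$ off the set where $w_i$ lies in a doubled collar of level $J+1$, and these collars have total length $O(1/n)$. The eigenvalues of $D\xi_n$ are bounded. Consequently:
\begin{itemize}
\item[$(*)$] If $y_n\to y$ and $\alpha,\beta,\lambda$ converge, then $U_n(y_n-x)$, its divergence in $x$, and $\det P$ converge to their counterparts for $\xi^J$, boundedly and in measure on bounded sets of $x$.
\end{itemize}
Here $U_n(w+\gamma\xi_n)=w+\alpha\xi_n$, which also makes sense for $\lambda=0$.

On $\Omega_J$ we have
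\begin{equation}\label{eq:prod}
\xi_n=\zeta^{J+1}+\chi_{J+1,1}(w_i)\,\eta(w_b)\,e_b+\chi_{J+1,2}(w_i)\,\eta_{J+1,2}(w_J)\,e_J.
\end{equation}
So the $i$-th coordinates of $x,y,z$ are related by the scalar equations
\[x=z-\lambda(s+\alpha\zeta_n(s)),\qquad y=z+(1-\lambda)(s+\beta\zeta_n(s)),\qquad s=w_i.\]
Denote their solutions by $s=s_n(z,y)$ and $x=X_n(z,y)$, and their limits as $n\to\infty$ by $s(z,y)$ and $X(z,y)$.

An arbitrary set might avoid any single grid. The next lemma shows that it cannot avoid them all. The proof is a pigeonhole argument over scales, of the kind used in regularity lemmas.

\begin{lemma}[Choice of partners]\label{lem:part}
Let $\alpha,\beta$ converge, let $\lambda$ converge in $[0,1)$, and fix $u\in[-1,1]$. Let $Y_n\subset\R$ be uniformly bounded compact sets with $\inf|Y_n|>0$. Let $f_n$ be uniformly bounded functions, with uniformly bounded supports, converging weakly to $f$.

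Then, along a subsequence, there are $y^*\in\R$, partitions of $\R$ into intervals $I$ of equal length, some of which are called good, and points $y_I\in Y_n$ for good $I$, such that:
\begin{enumerate}
\item $y_I\to y^*$ uniformly;
\item for $z$ in the doubled interval $2I$, the number $s_n(z,y_I)$ lies in a zone $I_1$ of level $J+1$, at a point where $|\chi_{J+1,1}-u|\le1/n$;
\item if $\phi$ is continuous and compactly supported where $s(z,y^*)$ avoids the gaps of level $\le J$, then the bad intervals meet $\spt\phi$ in measure $o(1)$, and
\[\sum_{I\text{ good}}\int_I\phi(z)f_n(X_n(z,y_I))\,dz\to\int\phi(z)f(X(z,y^*))\,dz .\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le k\le n$, let $\mathbb E_k$ denote averaging over the consecutive cells of length $n^{-10k-5}$. These partitions are nested. By orthogonality, some $k\ge1$ satisfies
\[\|(\mathbb E_k-\mathbb E_{k-1})1_{Y_n}\|_2^2+\|(\mathbb E_k-\mathbb E_{k-1})f_n\|_2^2=O(1/n).\]
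Put $d=d_k$. The $k$-cells have length $dn^{-5}$ and the $(k-1)$-cells have length $dn^5$.

The function $\mathbb E_{k-1}1_{Y_n}$ is bounded below on a union of $(k-1)$-cells whose measure is bounded below. Inside that union, the $k$-cells missing $Y_n$ have measure $O(1/n)$. So there is $y_n^*$ such that the $k$-cells missing $Y_n$ occupy only $o(d)$ of $[y^*_n-10d,y_n^*+10d]$. Pass to a subsequence with $y_n^*\to y^*$.

In each gap of the $k$-th grid, mark a subinterval of $I_1$, of length comparable to $dn^{-3}$, on which $|\chi_{J+1,1}-u|\le1/n$. Round $s_n(z,y_n^*)$ to the nearest point of $d\mathbb Z$. If this point carries a gap of the $k$-th grid, let $s^\#(z)$ be the centre of its marked interval. This defines $s^\#$ on all but measure $o(1)$ of $\spt\phi$. On bounded sets, $s^\#$ is constant on each of $O(1/d)$ intervals of length $O(d)$. On each of them,
\[y^\#(z)=z+(1-\lambda)(s^\#+\beta\zeta_n(s^\#))\]
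is a translation with values within $2d$ of $y_n^*$.

Partition $\R$ into intervals of length $dn^{-4}$. Call $I$ good if $s^\#$ is defined and constant on $2I$ and $y^\#(I)$ contains a point $y_I\in Y_n$. Then (1) and (2) hold for large $n$. If $y^\#(I)$ misses $Y_n$, most of it consists of $k$-cells missing $Y_n$. So bad intervals occupy $o(d)$ of each interval of constancy. This proves the first part of (3).

For good $I$, the map $X_n(\cdot,y_I)$ is affine on $I$, with slope comparable to $1$. It is within $O(dn^{-4})$ of the translation $z-\lambda(s^\#+\alpha\zeta_n(s^\#))$, and within $O(d)$ of $X_n(\cdot,y_n^*)$. Thus the images of the good intervals have bounded overlap.

In the sum in (3) we may now make three replacements, each at a cost $o(1)$. First replace $f_n$ by $\mathbb E_kf_n$, since $I$ is much longer than a $k$-cell. Then replace it by $\mathbb E_{k-1}f_n$, by the choice of $k$. Finally replace $y_I$ by $y_n^*$, since $d$ is much shorter than a $(k-1)$-cell. To conclude, note that $\mathbb E_{k-1}f_n\rightharpoonup f$, and that the uniformly bi-Lipschitz maps $X_n(\cdot,y_n^*)$ converge, with derivatives converging in measure.
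\end{proof}

By \eqref{eq:h} and Lemma \ref{lem:vol}, counterexamples for $\Xi_{J+1}$ have $h$, $|A|$ and $|B|$ bounded below {\it independently of $n$}. We now use compactness, in two regimes.

\begin{prop}[Transfer for $\lambda$ away from $0$]\label{prop:late}
Suppose $\Xi_J$ is good on a compact set $\mathcal L\subset(0,\frac12]$. Then $\Xi_{J+1}$ is good on $\mathcal L$ for large $n$.
\end{prop}
\begin{proof}
Otherwise take counterexamples $(A_n,B_n)$, with midpoint sets $M_n$ and convergent parameters. Let $F,G,W$ be weak limits of $1_{A_n},1_{B_n},1_{M_n}$. Then
\begin{equation}\label{eq:bad}
\int W\le e^{-\kappa_{J+1}\omega h^2/2}\,\Mn_\infty\Big(\int F,\int G\Big),\qquad h>0,\quad\int F>0,\quad\int G>0 .
\end{equation}
Let $x_0$ and $z_0$ be Lebesgue points of $F$ and $W$, and let $y\in\spt G$. We claim that $W(z_0)\ge F(x_0)$ if $z_0$ is a $\Xi_J$-midpoint of $(x_0,y)$.

Let $u$ be the parameter of the postulated push for this midpoint. With $y$ and $u$ fixed, \eqref{eq:mid} defines a local diffeomorphism $z\mapsto x(z)$ near $z_0$. It suffices to prove
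\begin{equation}\label{eq:star}
\int\phi W\ge\int\phi(z)F(x(z))\,dz
\end{equation}
for non-negative product test functions $\phi=\phi_i(z_i)\phi_\perp(z_\perp)$ supported near $z_0$. Here $\perp$ denotes the two coordinates other than $i$.

If $u=0$, choose $y_n\in B_n$ converging to $y$. The set $M_n$ contains the midpoints of $A_n\times\{y_n\}$. A change of variables and $(*)$ give \eqref{eq:star}.

If $u\ne0$, the labels lie in $\Omega_J$, where $x_\perp(z)$ depends only on $z_\perp$. Apply Lemma \ref{lem:part}, with $Y_n$ the projection of $B_n\cap\bar B(y,\epsilon)$ to the $i$-th axis and
\[f_n(x_i)=\int\phi_\perp(z_\perp)\,1_{A_n}(x_i,x_\perp(z_\perp))\,dz_\perp .\]
Lift each $y_I$ to a point of $B_n\cap\bar B(y,\epsilon)$. On the slab $z_i\in I$, the set $M_n$ contains the midpoints of $A_n\times\{y_I\}$. By \eqref{eq:prod} and item (2) of the lemma, on each plane $z_i=\mathrm{const}$ the corresponding map $z_\perp\mapsto x_\perp$ is $C^1$-close to the one used in $f_n$. The error tends to $0$ as $n\to\infty$ and then $\epsilon\to0$. Changing variables in each plane, we find
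\[\int\phi1_{M_n}\ge\sum_{I\text{ good}}\int_I\phi_i\,f_n(X_n(z_i,y_I))\,dz_i-o(1).\]
Item (3) of the lemma, followed by $\epsilon\to0$, gives \eqref{eq:star}. This proves the claim.

The argument works for any limit $\lambda\in(0,1)$, so the roles of $A$ and $B$ can be exchanged. Restrict $F$ and $G$ to their Lebesgue points of positive value. For almost every $z$ we then have
\[W(z)\ge\max\{F(x),G(y)\}\ge F(x)^{1-\lambda}G(y)^\lambda\]
whenever $z$ is a $\Xi_J$-midpoint of such points $x,y$. Since $\kappa_J<\kappa_{J+1}$, Lemma \ref{lem:lift} contradicts \eqref{eq:bad}.
\end{proof}

\begin{prop}[Transfer for small $\lambda$]\label{prop:tiny}
Suppose $\Xi_J$ is good at all sufficiently small $\lambda$. Then for each large $n$, so is $\Xi_{J+1}$, with a threshold depending on $n$.
\end{prop}
\begin{proof}
We use an infinitesimal form of the inequality. Let $0\le F,G\le1$ have compact support and masses $m,m'$. Define
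\[\mathcal P(F,G)=\sup\sum_k\int F\Big(\dv(\phi_kU_k)+\phi_k\log\frac{G(y_k)}F\Big)dx,\qquad\mathcal R(F,G)=m\Big(\log\frac{m'}m-\frac{\kappa_{J+1}h^2}2\Big).\]
The supremum is over finite smooth partitions of unity $(\phi_k)$ on a large cube and Lebesgue points $y_k$ of $G$ with $G(y_k)>0$. The vector field $U_k(x)=w+\alpha\xi$ is determined by $y_k-x=w+\beta\xi$, where the choice of $\xi$ is as follows.
\begin{itemize}
\item For the functional $\mathcal P_n$ we use $\xi=\xi_n(w)$.
\item For the functional $\mathcal P_*$ we use either $\xi=\xi^J(w)$, or $\xi=\zeta^J(w)+u_k\eta(w_b)e_b$ with a constant $|u_k|\le1$. The latter is allowed if the labels over $\spt\phi_k$ lie in $\Omega_J$.
\end{itemize}
Suppose that for infinitely many $n$ there are counterexamples with $\lambda\to0$.

\paragraph{Step 1: The limit $\lambda\to0$.} Fix $n$. Pass to limits of $\alpha,\beta$, and to weak limits $F_n,G_n$ of $1_A,1_B$. We show that
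\begin{equation}\label{eq:Pn}
\mathcal P_n(F_n,G_n)\le\mathcal R(F_n,G_n).
\end{equation}
In this step constants depend on $n$ and on the chosen $\phi_k,y_k$.

Given $z$ and $k$, let $x$ be the point for which $z$ is the $\xi_n$-midpoint of $(x,y_k)$. Let $P,Q$ be the derivatives there, and let $\mathcal C$ be the centred unit cube. Let $F_k(z)$ and $G_k(z)$ be the densities of $A$ and $B$ in the parallelepipeds
\[x+r(1-\lambda)P^{-1}\mathcal C,\qquad y_k+r\lambda Q^{-1}\mathcal C.\]
The midpoint map has second derivatives $O(\lambda)$. So it sends their product into the cube $z+r(1+C\lambda r)\mathcal C$. Let $W(z)$ be the density of $M$ in that cube. Over the two parallelepipeds, $\det P$ and $\det Q$ vary by factors $1+O(\lambda r)$ and $1+O(r)$. Hence \eqref{eq:local} gives
\[W\ge(1-C\lambda r)F_k^{1-\lambda}G_k^\lambda\ge F_k+\lambda F_k\log(G_k/F_k)-C\lambda r .\]

Multiply by $\phi_k(z)$, integrate, and sum over $k$. The left side gives at most $|M|$. For fixed $v\in\mathcal C$, the map $z\mapsto x+r(1-\lambda)P^{-1}v$ equals $z-\lambda U_k(z)+rv$, up to $O(\lambda r)+o(\lambda)$ in $C^1$. Changing variables, we get
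\[\sum_k\int\phi_kF_k=|A|+\lambda\sum_k\int_A\dv(\phi_kU_k)+O(\lambda r)+o(\lambda).\]
On the other hand $|M|-|A|\le\lambda\mathcal R(F_n,G_n)+o(\lambda)$. Divide by $\lambda$ and let $\lambda\to0$. Then let $r\to0$, so that $F_k\to F_n$ almost everywhere and $G_k\to G_n(y_k)$. This proves \eqref{eq:Pn}.

\paragraph{Step 2: Bounded variation.} From now on constants are independent of $n$. The Lebesgue points where $G_n\ge c$ form a set $Y$ with $|Y|\ge c$. For each $x$, the map $y\mapsto U_n(y-x)$ is a diffeomorphism with Jacobian comparable to $1$, and it is bounded on $Y$. So its average $\bar U(x)$ over $Y$ lies at depth at least $c$ in the convex hull of $U_n(Y-x)$. Also $|\dv\bar U|\le C$.

Let $U'$ be a smooth vector field with $|U'|<c$. Using barycentric coordinates locally, we can write $\bar U+U'$ in the form $\sum\phi_kU_k$ with $y_k\in Y$. By \eqref{eq:Pn}, $\int F_n\dv U'\le C$. Thus $F_n$ is bounded in $BV$. Along a subsequence, $F_n\to F\in BV$ in $L^1$, $G_n\rightharpoonup G$, and $\alpha,\beta$ converge. The limiting $h,m,m'$ are positive.

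\paragraph{Step 3: The limit $n\to\infty$.} We show that $\mathcal P_*(F,G)\le\mathcal R(F,G)$. Fix a term $(\phi_k,y_k,u_k)$ and $\epsilon>0$. For large $n$ there is a compact set $Y_n'\subset B(y_k,\epsilon)$, of measure bounded below, consisting of Lebesgue points where $G_n>G(y_k)-\epsilon$.

If $u_k=0$, replace $y_k$ by a point of $Y'_n$ and use $(*)$.

If $u_k\ne0$, apply Lemma \ref{lem:part} with $\lambda=0$ to the projection of $Y_n'$, and lift the points $y_I$ to $Y_n'$. Let $\hat y$ be one of them, and put $y_I=\hat y$ for bad $I$. Let $(\phi_I(x_i))$ be a partition of unity subordinate to the intervals $2I$. In $\mathcal P_n$, replace the given term by the terms $(\phi_k\phi_I,y_I)$. Their vector fields add up to $\phi_k\tilde U$, where
\[\tilde U=\sum_I\phi_I\,U_n(y_I-x).\]
By \eqref{eq:prod}, the $i$-th component of $U_n(y-x)$ is a uniformly Lipschitz function of $y_i-x_i$ alone. So $\tilde U_i$ differs from the $i$-th component of $U_n(\hat y-x)$ by $o(1)$ uniformly. By the $BV$ bound, this difference contributes $o(1)$ to $\int F_n\partial_i(\phi_k\tilde U_i)$.

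For $r\ne i$, the derivative $\partial_r$ does not fall on $\phi_I$. So $\partial_r(\phi_k\tilde U_r)$ is bounded, and away from the doubled bad slabs it is close to $\partial_r(\phi_kU_{k,r})$. Therefore
\[\int F_n\dv(\phi_k\tilde U)\to\int F\dv(\phi_kU_k)\]
as $n\to\infty$ and then $\epsilon\to0$. The logarithmic terms have at least the required limit. The claim now follows from \eqref{eq:Pn}.

\paragraph{Step 4: Contradiction.} Let $Y$ be a compact set of Lebesgue points on which $G$ is positive and continuous, with $m''=\int_YG$ close to $m'$. Let $F^r$ be a mollification of $F$ at a small scale $r$, supported in $[-R_J,R_J]^3$. Apply Lemma \ref{lem:lift} for $\Xi_J$ to $F^r$ and $G1_Y$, and let $\lambda\to0$. Taylor's formula and Fatou's lemma give
\[\int\Psi\ge m\Big(\log\frac{m''}m-\frac{\kappa_Jh^2}2\Big),\qquad\Psi(x)=\max\Big(-(w+\alpha\xi)\cdot\nabla F^r(x)+F^r(x)\log\frac{G(y)}{F^r(x)}\Big).\]
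The maximum is over $(w,\xi)\in\Xi_J$ with $y=x+w+\beta\xi\in Y$.

The function $\Psi$ is upper semicontinuous. A maximizing $(y,u)$ at $x$ remains nearly maximizing near $x$, and if $u\ne0$ its labels stay in a fixed compact subset of $\Omega_J$. So, up to an arbitrarily small error, $\int\Psi$ is at most one of the sums defining $\mathcal P_*(F^r,G)$.

Now move the mollifier from $F$ onto $\phi_kU_k$. Since the $U_k$ are uniformly Lipschitz, the resulting vector field is $\sum\phi_k^rU_k+O(r)$, where $\phi_k^r$ is the mollification of $\phi_k$. As $F\in BV$, we get $\int\Psi\le\mathcal P_*(F,G)+o(1)$ when $r\to0$. Letting $m''\to m'$, we contradict Step 3, because $\kappa_J<\kappa_{J+1}$.
\end{proof}

Each stage leaves an interval of values of $\lambda$ untreated. We cover these by running two constructions alternately.

\begin{corollary}[Two limiting fields]\label{cor:two}
There are two sequences $(\xi^J)$ as in \eqref{eq:xi}, converging uniformly to continuous maps $\xi^{(1)},\xi^{(2)}$, with the following property. For every $\lambda\in(0,1)$, at least one of the two maps satisfies $\BM[3-c_1/2]$ for all $\alpha,\beta$ and all compact $A,B\subset[-5,5]^3$.
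\end{corollary}
\begin{proof}
The field $\Xi_1$ is good on $(0,\frac12]$. Suppose $\Xi_J$ is good off finitely many open intervals bounded away from $0$. Given $\lambda^+>0$, Propositions \ref{prop:late} and \ref{prop:tiny} provide the next level and some $\lambda^-\in(0,\lambda^+)$, such that only $(\lambda^-,\lambda^+)$ is added to the excluded intervals.

Advance the two sequences in turn, taking each $\lambda^+$ to be the preceding $\lambda^-$. All the excluded intervals are then disjoint. So for each $\lambda\le\frac12$, one of the two sequences is good at every stage.

The gaps become dense, so $\sup\eta_{j\nu}\to0$. The pushes are non-zero on disjoint sets, the corrections are summable, and $\zeta^J$ converges uniformly. Hence $\xi^J$ converges uniformly and the postulated push disappears. The inequality passes to the limit, and $\lambda>\frac12$ follows by symmetry.
\end{proof}

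Both limits are also uniform limits of admissible maps $\xi^{J,\eps}$. So Corollary \ref{cor:base} applies to them.

\subsection{A Non-Branching Brunn-Minkowski Spacetime}

For each of the two fields, let $a_i$ be the sum of $k_{\mathrm{level}}\,\mathsf s$ over all gaps on the $i$-th axis. Restrict $a_i$ to $(-1,1)$, and increase it on $|s|>0.8$ so that it grows like $(1-|s|)^{-3}$. This does not alter \eqref{eq:xi} or the bounds on $\sigma$, since no $\eta_{j\nu}$ or $\partial_ig_{j\nu}$ is supported there.

The function $a_i$ is continuous and positive on a dense set. So $w\mapsto p$ is a homeomorphism $(-1,1)^3\to\R^3$. Using \eqref{eq:psi}, we obtain $C^1$ functions $H,\psi$ of $p$, normalized to vanish at $0$, with $\nabla H=w$ and $\nabla\psi=\xi(w)$. The function $H$ is strictly convex. The functions $\psi$ and $2H-\psi$ are convex, because the monotonicity of their gradients passes to the limit from $\xi^{J,\eps}$.

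Add the functions belonging to the two fields, so that now $p,w\in\R^6$ and $\xi=(\xi^{(1)},\xi^{(2)})$. For $|t|<t_0$ put $H_t=H+t\psi$. Then $H_t-\frac12H$ is convex, and $\nabla H_t$ maps $\R^6$ onto an open box contained in $(-2,2)^6$. For $s\le t$ define the action
\[S(s,x;t,y)=\sup_p\Big(p\cdot(y-x)-\int_s^tH_r(p)\,dr\Big)\in[0,\infty].\]
It is lower semicontinuous, and for $s=t$ it is finite only when $x=y$. For $s<t$ it is continuous with values in $[0,\infty]$. Indeed, the growth of $a_i$ makes it tend to $\infty$ as $(y-x)/(t-s)$ approaches the boundary of the box for $H_{(s+t)/2}$. The action is subadditive under concatenation, with equality exactly when one and the same $p$ is optimal for both pieces.

\begin{defn}[The spacetime]
Let $X=(-t_0,t_0)\times\R\times\R^6$, with
\[\m=e^{-\mu_*t^2/2}\,dt\,du\,dx,\qquad\mu_*=\frac32-\frac{c_1}{20}.\]
If $s\le t$ and $u'-u\ge S(s,x;t,y)$, put
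\[\ell\big((s,u,x),(t,u',y)\big)=\sqrt{2(t-s)\big(u'-u-S(s,x;t,y)\big)}.\]
Otherwise put $\ell=-\infty$.
\end{defn}

\begin{theorem}\label{thm:TBM}
The space $X$ is a globally hyperbolic, timelike non-branching measured synthetic spacetime with $\ell_+$ continuous. Moreover $X\in\TBM(0,N)$ for some $N<\infty$.
\end{theorem}
\begin{proof}
The causal relation is closed. The function $\ell_+$ is continuous for $s<t$, and $\ell_+^2\le2|t-s||u'-u|$, so it is continuous everywhere. Hence $\ell$ is upper semicontinuous. The coordinates $t$ and $u$ are monotone in the causal order, and $|y_i-x_i|\le2(t-s)$ for causal pairs. So emeralds of compact sets are compact.

The reverse triangle inequality follows from subadditivity of $S$ and the Cauchy-Schwarz inequality. Consider its equality case. Along a timelike geodesic, $t$ is an affine parameter, $\dot x=w+t\xi(w)$ for a constant $w\in(-1,1)^6$, and $u$ minus the accumulated action is affine. Any piece of the geodesic determines $w$, by strict convexity, and therefore determines the whole geodesic. The same curves, together with the $u$-lines, join all causal pairs.

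Let $A,B$ be compact with $\ell>0$ on $A\times B$. Passing to small neighbourhoods, we may assume that both have positive measure. Consider their slices at times $s<t$, and put $T=t-s$ and $r=s+\lambda T$. Divide the $x$-coordinates by $T$. In each factor $\R^3$, the $\lambda$-point of a geodesic is then given by \eqref{eq:mid}, with
\[\alpha=\frac{s+r}2,\qquad\beta=\frac{r+t}2,\qquad h=\frac T2.\]
Since all pairs are timelike, a common translation puts both projected slices in $[-5,5]^6$.

By Corollaries \ref{cor:base} and \ref{cor:two}, the two factors satisfy \eqref{eq:dim}, with a fixed $N_0$ and with constants $\kappa+\epsilon$ whose sum is at most $6-c_1/3$. For fixed $x,y$, the $u$-coordinate of the $\lambda$-point is $(1-\lambda)u+\lambda u'$ plus a constant. Apply the one-dimensional Brunn-Minkowski inequality in $u$, and then Lemma \ref{lem:lift} in each factor. The slices satisfy
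\[|G_\lambda(A,B)_r|\ge e^{-(3/2-c_1/12)\omega T^2/2}\,\Mn_{2N_0+1}(|A_s|,|B_t|)\]
whenever $|A_s||B_t|>0$.

The weight $e(t)=e^{-\mu_*t^2/2}$ satisfies $e(r)=e^{\mu_*\omega T^2/2}\Mn_\infty(e(s),e(t))$. Since $|\log(e(s)/e(t))|\le T$, we also have $\Mn_{N_1}(e(s),e(t))\le e^{C\omega T^2/N_1}\Mn_\infty(e(s),e(t))$. Choose $N_1$ so large that $\mu_*-2C/N_1\ge\frac32-\frac{c_1}{12}$. H\"older's inequality then gives
\[e(r)\,|G_\lambda(A,B)_r|\ge\Mn_{2N_0+N_1+1}\big(e(s)|A_s|,\,e(t)|B_t|\big).\]
The one-dimensional Borell-Brascamp-Lieb inequality in time yields $\TBM(0,2N_0+N_1+2)$.
\end{proof}

\subsection{Failure of $\TCD_q(K,N)$ and $\TCD_q^e(K,N)$}

\begin{theorem}\label{thm:noTCD}
For all $0<q<1$, $K\in\R$ and $N'>1$, we have $X\notin\TCD_q(K,N')$ and $X\notin\TCD_q^e(K,N')$.
\end{theorem}
\begin{proof}
Let $E\subset\R^6$ be the set of labels with no coordinate in any doubled collar. It is compact and has positive measure. On $E$ there are no pushes or corrections, so $\xi=\zeta:=\lim\zeta^J$. Moreover $D\zeta=I$ almost everywhere on $E$. Put
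\[x_w(t)=(2+t)w+\tfrac12t^2\xi(w),\qquad\Phi_t=\Big(2H+\int_0^tH_r\,dr\Big)^*.\]
The map $w\mapsto x_w(t)$ is injective on $E$, with Jacobian $(2+t+\frac12t^2)^6$. For $s<t$ we have
\[\Phi_t(x_{w'}(t))-\Phi_s(x_w(s))\le S(s,x_w(s);t,x_{w'}(t)),\]
with equality exactly when $w=w'$.

Put $j(t)=e^{-\mu_*t^2/2}(2+t+\frac12t^2)^6$. Then $(\log j)''(0)=\frac32-\mu_*>0$. Fix a small $T>0$ with
\begin{equation}\label{eq:j}
j(0)^2<j(-T/2)\,j(T/2).
\end{equation}
Let $a,\epsilon>0$ be small. Let $(\tau,v,w)$ be uniformly distributed in $[0,\epsilon]^2\times E$, and consider the geodesics
\[r\mapsto\big(\tau+r,\ v+\Phi_{\tau+r}(x_w(\tau+r))+2a^2r,\ x_w(\tau+r)\big),\qquad|r|\le T/2 .\]
Each has length $2aT$. At parameter $r$, their law has density $\mathrm{const}/j(\tau+r)$ with respect to $\m$, and the constant does not depend on $r$.

We claim this is the only $q$-optimal plan between its endpoint measures. Put $\mathcal U=at+(u-\Phi_t(x))/(2a)$, and let $\Delta$ denote increments between a causal pair of points in the two supports. Then
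\[\ell\le a\Delta t+\frac{\Delta u-S}{2a}\le\Delta\mathcal U .\]
So every causal coupling satisfies $\int\ell^q\le(\int\Delta\mathcal U)^q=(2aT)^q$, and our plan attains this value. Equality forces $\ell=2aT$, $\Delta u-S=2a^2\Delta t$ and $w=w'$ almost surely. Hence $\Delta t=T$, which determines the coupling. Timelike geodesics are determined by their endpoints, so the claim follows.

Suppose either curvature condition held. Apply it to this plan at $\lambda=\frac12$, and let $\epsilon\to0$ and $a\to0$. The distortion coefficients tend to $\frac12$. For some finite $N''$ we obtain
\[j(0)^{1/N''}\ge\tfrac12\,j(-T/2)^{1/N''}+\tfrac12\,j(T/2)^{1/N''}.\]
By the arithmetic-geometric mean inequality, this contradicts \eqref{eq:j}.
\end{proof}

\end{document}
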